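\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{theo*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{ques*}{Question}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}\mathbf{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hto}{\hookrightarrow}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{On fibrations with formal total spaces}
\author{Claude}
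\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\hto E\to B$ be a fibration of simply-connected spaces of finite type, where $H^*(F,\qq)$ is finite dimensional and concentrated in even degrees. We show that if $E$ is formal, then the rational Serre spectral sequence degenerates and both $F$ and $B$ are formal. For a positively elliptic fiber it follows, without assuming Halperin's conjecture, that $E$ is formal exactly when $B$ is formal and the spectral sequence degenerates, and that the projection is then a formal map. This answers a question of Lupton for such fibers. For elliptic fibers without derivations of negative degree we show that $E$ is formal exactly when $F$ and $B$ are. These results strengthen a theorem of Amann and Kapovitch.
\end{abstract}

\maketitle

\section*{Introduction}

A product of simply-connected spaces is formal precisely when its factors are. For a fibration $F\hto E\xrightarrow{f}B$ both implications fail, and one looks for classes of fibers for which something survives. In this article we start from the total space.

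\begin{ques*}
What does the formality of the total space say about the base, the fiber and the twisting of a fibration?
\end{ques*}

We fix some terminology. The fibration is \emph{totally non-cohomologous to zero} (TNCZ) if the restriction $H^*(E,\qq)\to H^*(F,\qq)$ is onto, or equivalently if the rational Serre spectral sequence degenerates at $E_2$. This is automatic when $H^*(F,\qq)$ has no non-zero derivation of negative degree. The space $F$ is \emph{elliptic} if its rational homotopy and cohomology are finite dimensional. An elliptic space with $\chi(F)\neq0$ is called \emph{positively elliptic}, or an \emph{$F_0$-space}. Such a space is formal and has no cohomology in odd degrees \cite{Hal77}.

\begin{conj*}[Halperin]
The rational cohomology algebra of an $F_0$-space admits no non-zero derivation of negative degree.
\end{conj*}

The case of Jacobian algebras was proved recently \cite{CLYZ26,Ma26}. To our knowledge the general case is open. Our point of departure is the following result.

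\begin{theo*}[Amann--Kapovitch \cite{AK12}]
Let $F$ be elliptic and formal, and assume that $H^*(F,\qq)$ has no non-zero derivation of negative degree. Then the formality of $E$ is equivalent to that of $B$, and it implies that $f$ is a formal map.
\end{theo*}

The passage from $B$ to $E$ goes back to Lupton \cite[Proposition 3.2]{Lup98}. The passage from $E$ to $B$ was later generalized by Milivojevi\'c, Stelzig and Zoller \cite[Theorem B]{MSZ23}, who showed that formality descends along every morphism of differential graded algebras admitting a bimodule retraction up to homotopy; see also Emprin \cite{Emp26}. This covers all TNCZ fibrations and, by means of the transfer, all fibrations whose fiber has finite dimensional cohomology and $\chi(F)\ne0$. These results draw no conclusion about the fiber, the map $f$ or the spectral sequence.

Lupton asked whether a fibration with formal elliptic fiber, formal base and formal total space has to be TNCZ \cite[Section 5.1, Question 1]{Lup98}. He proved this for $F_0$-fibers over an odd-dimensional sphere \cite[Proposition 3.3]{Lup98}. The Hopf fibration $\s^7\to\s^4$ shows that some restriction is needed when $\chi(F)=0$.

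Our first result removes the formality of the fiber from the hypotheses of Amann and Kapovitch. If $\chi(F)\neq 0$, it also removes the hypothesis on derivations.

\begin{main}\label{thmA}
Let $F\hto E\xrightarrow{f}B$ be a fibration of simply-connected spaces of finite type with elliptic fiber. Assume that $\chi(F)\neq0$ or that $H^*(F,\qq)$ has no non-zero derivation of negative degree. Then the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $E$ is formal.
\item $B$ and $F$ are formal, and the fibration is TNCZ.
\end{enumerate}
If these conditions hold, then $f$ is a formal map.
\end{main}

In particular, Lupton's question has a positive answer for all $F_0$-fibers and all bases.

\begin{maincor}\label{corB}
Let $F$ be any $F_0$-space. Then $E$ is formal if and only if $B$ is formal and the fibration is TNCZ. In this case $f$ is formal.
\end{maincor}

We do not prove Halperin's conjecture. By \cite[Theorem 3.4]{Lup98}, it is equivalent to the assertion that the words ``and the fibration is TNCZ'' may be deleted from Corollary \ref{corB}. What the corollary shows is that the degeneration predicted by the conjecture takes place in every fibration with formal total space.

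The main step does not use ellipticity. It applies to fibers such as $\s^2\vee\s^4$, which do have derivations of negative degree, and to fibers which are not known to be formal in advance.

\begin{main}\label{thmC}
Let $F\hto E\to B$ be a fibration of simply-connected spaces of finite type. Assume that $H^*(F,\qq)$ is finite dimensional and vanishes in odd degrees. If $E$ is formal, then the fibration is TNCZ, and $F$ and $B$ are formal.
\end{main}

Odd cohomology in the fiber can be allowed at the price of a condition on the base. Call an element of $\pi_*(B)\otimes\qq$ \emph{central} if all its Whitehead products vanish.

\begin{main}\label{thmD}
Let $F\hto E\xrightarrow{f}B$ be a fibration of simply-connected spaces of finite type with $E$ formal and $H^*(F,\qq)$ finite dimensional. Assume that $\chi(F)\neq0$, or that $f$ has a section, or that the fibration is TNCZ. Assume further that, whenever $H^n(F,\qq)\neq 0$, the Hurewicz map is injective on the central elements of $\pi_n(B)\otimes\qq$.

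Then $B$ is formal, and $F$ is rationally equivalent to the homotopy fiber of a formal map $E_\qq\to B_\qq$ inducing $f^*$. If moreover $H^*(B,\qq)$ is finite dimensional, then the fibration is TNCZ and $F$ is formal.
\end{main}

This allows us to determine the elliptic fibers for which the formality of base and total space are always equivalent. They are exactly the ones considered in \cite{AK12}. For $F_0$-spaces the necessity is due to Lupton \cite[Theorem 3.4]{Lup98}.

\begin{maincor}\label{corE}
For an elliptic space $F$ the following are equivalent.
\begin{enumerate}[\rm (i)]
\item In every fibration with fiber rationally equivalent to $F$, the total space is formal if and only if the base is.
\item $F$ is formal and $H^*(F,\qq)$ has no non-zero derivation of negative degree.
\end{enumerate}
\end{maincor}

In all these statements the formality of $B$ can be deduced from \cite{MSZ23}, and we claim no novelty for it. Fibers of \emph{formal} maps are also well understood, through the work of Vigu\'e-Poirrier \cite{VP81} and Thomas \cite{Tho82}; see Lillywhite \cite{Lil02} for bases with free cohomology. Our difficulty is that a map between formal spaces need not be formal. This happens even in the situation of Theorem \ref{thmC} (Example \ref{ex4}).

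We therefore change the map while keeping its fiber. The formality of $E$ is expressed by a derivation of its model which acts on cohomology by the degree. The obstruction to restricting this derivation to the fiber is a linear map $H_*(F,\qq)\to\pi_*(B)\otimes\qq$. We prove that it vanishes, and we use the derivation to degenerate $f$ to a formal map with the same fiber. As a result $H^*(E,\qq)$ has a finite free resolution over $H^*(B,\qq)$. A nilpotence argument then shows that it is a free module.

\medskip

\noindent\textbf{Structure of the article.} Section \ref{sec1} sets up the models and provides three tools: Euler derivations, transfers and a nilpotence lemma. The results stated above are proved in Section \ref{sec2}. Section \ref{sec3} contains examples which show that several natural strengthenings are false.

\medskip

\noindent\textbf{Throughout, spaces are simply-connected and of finite rational type, and coefficients are rational. Sullivan algebras are of finite type and generated in degrees at least two, unless an example specifies otherwise.}

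\section{Tools from rational homotopy theory}\label{sec1}

\subsection{Models and lower gradings}

Our general reference is \cite{FHT01}. We abbreviate ``commutative differential graded algebra'' to cdga. Given a fibration $F\hto E\xrightarrow{f}B$, we write
\[
R=H^*(B),\qquad S=H^*(E),\qquad H=H^*(F),
\]
and we fix a relative Sullivan model
\[
(\Lambda V,d)\hto A=(\Lambda V\otimes\Lambda W,d)\to \bar A=(\Lambda W,\bar d)
\]
in which $\Lambda V$ and $\bar A$ are the minimal models of $B$ and $F$. Thus $\bar A=A/\fa$, where $\fa$ is the ideal generated by $V$. If $B$ and $E$ are formal, the map $f$ is \emph{formal} if there are quasi-isomorphisms $\rho\colon\Lambda V\to R$ and $\rho'\colon A\to S$, inducing the identity in cohomology, such that $\rho'|_{\Lambda V}$ is homotopic to $f^*\rho$.

A \emph{lower grading} of a cdga $C$ is a second multiplicative grading $C=\bigoplus_{p\geq0}C_p$ with $dC_p\subseteq C_{p-1}$. We call it \emph{resolving} if $H_p(C)=0$ for $p>0$. In that case the projection $C\to C_0/dC_1=H(C)$ is a surjective quasi-isomorphism, so $C$ is formal. A minimal Sullivan algebra with a resolving lower grading is the \emph{bigraded model} of its cohomology. We always choose its generators to be homogeneous.

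We shall use the following known facts.
\begin{enumerate}[(F1)]
\item The minimal model of a formal space has a resolving lower grading. An arbitrary space has a Sullivan model obtained from the bigraded model of its cohomology by adding to the differential terms which decrease the lower degree by at least two \cite{HS79}.
\item The bigraded model of a formal elliptic space is generated in lower degrees $0$ and $1$ \cite{FH82a}.
\item If a minimal Sullivan algebra with finite dimensional cohomology surjects onto another minimal Sullivan algebra, then the latter has finite category. In particular, its cohomology classes of positive degree are nilpotent. This is the mapping theorem \cite{FH82b}, \cite[Theorem 29.5]{FHT01}.
\item If the fiber of a fibration has finite dimensional cohomology, then the connecting homomorphism of the rational homotopy sequence vanishes in all large degrees. Indeed, its image lies in the rational Gottlieb groups of the fiber, which have finite total dimension \cite{FH82b}, \cite[Sections 28 and 29]{FHT01}.
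\end{enumerate}

\subsection{Euler derivations}

For a Sullivan algebra $C$ let $Q(C)=C^+/(C^+\cdot C^+)$ be the complex of indecomposables.

\begin{defi}
An \emph{Euler derivation} of $C$ is a derivation $\eps$ of degree zero which commutes with $d$ and acts on $H^n(C)$ as multiplication by $n$, for every $n$. It is \emph{integral} if, for every $n$, all its eigenvalues on $Q^n(C)$ are integers $\geq n$.
\end{defi}

The next lemma is an infinitesimal form of Sullivan's characterization of formality by grading automorphisms \cite[Theorem 12.7]{Sul77}. Compare the Euler classes in \cite{Man15,Emp26}.

\begin{lemma}\label{euler}
Let $C$ be a Sullivan algebra.
\begin{enumerate}[\rm (a)]
\item If $C$ is formal, it has an Euler derivation whose eigenvalues on $H^n(Q(C))$ are integers $\geq n$, for every $n$.
\item Let $\eps$ be an integral Euler derivation, and let $C^n_p\subseteq C^n$ be its generalized eigenspace for the eigenvalue $n+p$. This defines a resolving lower grading, for which every $\eps$-stable graded subspace is homogeneous.
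\item If $C$ is minimal, every Euler derivation is integral.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \cite[Theorem 14.9]{FHT01} and (F1), $C$ is the tensor product of a bigraded model $\Lambda U$ and a contractible algebra. Let $\eps$ be multiplication by $n+p$ on $(\Lambda U)^n_p$ and zero on the second factor.

(b) Filtering by word length shows that the eigenvalues on $C^n$ are integers $\geq n$. The generalized eigenspaces of a derivation form a multiplicative grading. Since $d$ preserves the eigenvalue and raises $n$ by one, it lowers $p$ by one. The only eigenvalue on $H^n(C)$ is $n$, so $H_p(C)=0$ for $p>0$. The last assertion is linear algebra.

(c) Write $C=\Lambda U$ and use induction on $n$. The subalgebra $\Lambda U^{<n}$ is $\eps$-stable, and the differential induces an $\eps$-equivariant exact sequence
\[
H^n(C)\to Q^n(C)\to H^{n+1}(\Lambda U^{<n}).
\]
The only eigenvalue on the left is $n$. By induction the eigenvalues on the right are integers $\geq n+1$.
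\end{proof}

\subsection{Transfers}\label{sec-transfer}

Assume that $H$ is finite dimensional. We first replace the $\Lambda V$-module $A$ by one of finite rank. Choose a contraction of the complex $\bar A$ onto $H$ and tensor it with $\Lambda V$. The difference between the differential of $A$ and $d\otimes1+1\otimes\bar d$ is $\Lambda V$-linear, has image in $\fa$ and lowers the degree in $\Lambda W$. So the homological perturbation lemma gives a differential $\Lambda V$-module $M=\Lambda V\otimes H$ and $\Lambda V$-linear chain maps
\begin{equation}\label{finite}
M\xrightarrow{\ j\ }A\xrightarrow{\ \pi\ }M,\qquad \pi j=\id,\qquad dH\subseteq\Lambda^+V\otimes H .
\end{equation}
Modulo $\Lambda^+V$, the map $\pi$ sends a cocycle of $\bar A$ to its cohomology class.

\begin{defi}
A \emph{transfer} is a $\Lambda V$-linear chain map $r\colon A\to\Lambda V$ of degree zero with $r(1)=1$.
\end{defi}

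The first case of the following lemma is an algebraic version of the Becker--Gottlieb transfer \cite{BG76}; see \cite{NS26} for a rational model of the latter.

\begin{lemma}\label{transfer}
Let $H$ be finite dimensional. A transfer exists if $\chi(F)\neq0$, if $f$ has a section, or if the fibration is TNCZ.
\end{lemma}

\begin{proof}
For $a\in A$ define $\mu_a\in\End_{\Lambda V}(M)$ by $\mu_a(x)=\pi(a\cdot j(x))$. Both $a\mapsto\mu_a$ and the supertrace $\End_{\Lambda V}(M)\to\Lambda V$ are $\Lambda V$-linear chain maps. Their composite sends $1$ to $\chi(F)$. If this number is non-zero, we divide by it.

A section yields a cdga retraction $A\to\Lambda V$ by the relative lifting lemma \cite[Proposition 14.6]{FHT01}.

In the TNCZ case choose cocycles of $A$, including $1$, which restrict to a basis of $H$. They define a quasi-isomorphism $(\Lambda V,d)\otimes(H,0)\to A$ of semifree modules. Compose a $\Lambda V$-linear homotopy inverse with the projection to $\Lambda V\otimes H^0$.
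\end{proof}

The formality statement in the next lemma is a special case of \cite[Theorem B]{MSZ23}. We shall need the particular derivation which proves it.

\begin{lemma}\label{base}
Let $r$ be a transfer and $\eps$ an Euler derivation of $A$. Then $\eps_B=r\circ\eps|_{\Lambda V}$ is an Euler derivation of $\Lambda V$. In particular, $B$ is formal.
\end{lemma}

\begin{proof}
Since $r$ is a $\Lambda V$-linear chain map, $\eps_B$ is a derivation commuting with $d$. If $x\in(\Lambda V)^n$ is closed, then $\eps(x)=nx+da$ for some $a\in A$, whence $\eps_B(x)=nx+d\,r(a)$. Now apply Lemma \ref{euler}(c) and (b).
\end{proof}

\subsection{Generators of positive lower degree}

If $R$ is finite dimensional, the following lemma is immediate from (F3). It is what allows us to treat arbitrary bases.

\begin{lemma}\label{nilp}
Let $\rho\colon\Lambda V\to R$ be a bigraded model and let $v\in V^m_p$ with $p\geq1$. Then the class of $v$ in $H(\Lambda V/(V^{<m}))$ is nilpotent.
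\end{lemma}

\begin{proof}
We may assume $v\ne0$. Consider the sub-cdga $C=\Lambda(V^{<m}\oplus\qq v)$ and put $R'=\rho(C)$. As $\rho$ kills $V_{\geq1}$, the algebra $R'$ is generated by $\rho(V^{<m}_0)$. It is therefore a finite module over the polynomial ring $\Lambda Y$, where $Y$ is the even-degree part of $V_0^{<m}$.

Let $C'=C\otimes\Lambda T\xrightarrow{\simeq}R'$ be a minimal relative Sullivan model of $\rho|_C$. Since $\rho$ is a surjective quasi-isomorphism, the inclusion of $C$ extends to a morphism $\psi\colon C'\to\Lambda V$ \cite[Lemma 14.4]{FHT01}. The differential of $Q(C')$ has image in $V^{<m}\oplus\qq v$. The map $Q(\psi)$ is injective on this space, and it kills that image because $\Lambda V$ is minimal. Hence $C'$ is a minimal Sullivan algebra.

The elements of $Y$ are closed, and
\[
H(C'/(Y))\cong\Tor^{\Lambda Y}(R',\qq)
\]
is finite dimensional by Hilbert's syzygy theorem. By (F3), applied to $C'/(Y)\to C'/(V^{<m})$, some power of $v$ is exact in $C'/(V^{<m})$. Applying $\psi$ proves the claim.
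\end{proof}

\section{Proofs of the main results}\label{sec2}

In Sections \ref{sec-obs} and \ref{sec-deg} we assume that $E$ is formal, that $H$ is finite dimensional and that there is a transfer $r$. We fix an Euler derivation $\eps$ of $A$ as in Lemma \ref{euler}(a). By Lemmas \ref{base} and \ref{euler}, the derivation $\eps_B$ makes $\Lambda V$ a bigraded model.

\subsection{Restricting the Euler derivation to the fiber}\label{sec-obs}

There is no reason for $\eps$ to preserve $\Lambda V$ or $\fa$. However, it maps $\Lambda^{\geq2}V$ into $\fa$. Since $\Lambda V$ is minimal, $\eps(x)$ is thus a cocycle modulo $\fa$ for every $x\in\Lambda^+V$. We obtain a map of degree zero
\[
\delta\colon V\cong Q(\Lambda V)\to H,\qquad \delta(x)=[\eps(x)\bmod\fa].
\]

\begin{prop}\label{obstruction}
Suppose that $\delta\neq0$, and let $m$ be the largest degree in which $\delta$ is non-zero. Then:
\begin{enumerate}[\rm (a)]
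\item $H^m\neq0$, and $\pi_m(B)\otimes\qq$ contains a non-zero central element in the kernel of the Hurewicz map;
\item $H^{\mathrm{odd}}\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a homogeneous basis $(h_i)$ of $H$. In the module $M$ of \eqref{finite}, with coefficients written on the right, put
\[
dh_k=\sum_ih_i\,\omega_{ik},\qquad \pi\eps(x)=\sum_ih_i\,\theta_i(x)\quad(x\in\Lambda V).
\]
The element $\omega_{ik}\in\Lambda^+V$ has degree $|h_k|-|h_i|+1$, so it vanishes unless $|h_k|>|h_i|$. Since $\pi$ is $\Lambda V$-linear, $\theta_i$ is a derivation of $\Lambda V$ of degree $-|h_i|$. Since $\pi\eps$ is a chain map,
\begin{equation}\label{theta}
\theta_i\,d-(-1)^{|h_i|}d\,\theta_i=\sum_k\omega_{ik}\,\theta_k .
\end{equation}
Let $e\colon\Lambda V\to\qq$ be the augmentation. Then $\delta(x)=\sum_ih_i\,e\theta_i(x)$. By the choice of $m$ we have $e\theta_k=0$ whenever $|h_k|>m$, and we can fix $i$ with $|h_i|=m$ and $e\theta_i\neq0$. Write $\theta=\theta_i$ and
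\[
\alpha=e\theta\in\Hom(V^m,\qq)=\pi_m(B)\otimes\qq .
\]

(a) If $x\in(\Lambda V)^m$ is closed, then $\eps(x)-mx$ is exact in $A$ and $x\in\fa$. Hence $\delta(x)=0$. So $\alpha$ vanishes on cocycles, which means that it lies in the kernel of the Hurewicz map.

Now evaluate \eqref{theta} on a generator $v\in V$. The term $d\theta(v)$ is decomposable by minimality. Each term $\omega_{ik}\theta_k(v)$ is decomposable because $e\theta_k=0$ for $|h_k|>m$. Thus $\theta(dv)$ has no linear part. This linear part is the contraction of the quadratic part of $dv$ with $\alpha$. As the quadratic part of $d$ is dual to the Whitehead product \cite[Proposition 13.16]{FHT01}, the element $\alpha$ is central.

(b) Suppose that $H^{\mathrm{odd}}=0$. Then $m$ is even and all $\omega_{ik}$ have odd degree. Let $J\subseteq\Lambda V$ be the ideal generated by the elements of odd degree. The even derivation $\theta$ preserves $J$, and $\theta d-d\theta$ has image in $J$ by \eqref{theta}. Therefore
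\[
\theta^Nd-d\theta^N=\sum_{a+b=N-1}\theta^a(\theta d-d\theta)\theta^b
\]
has image in $J$ for all $N\geq1$. Since $e(J)=0$ and $ed=0$, the functional $e\theta^N$ vanishes on coboundaries. It also vanishes on the ideal $(V^{<m})$, because $\theta(V^{<m})=0$ for degree reasons.

We saw in (a) that $\alpha$ vanishes on cocycles, in particular on $V_0$. So there is $v\in V^m_p$ with $p\geq1$ and $\theta(v)=1$. Then $e\theta^N(v^N)=N!$, and no power of $v$ is exact in $\Lambda V/(V^{<m})$. This contradicts Lemma \ref{nilp}.
\end{proof}

Part (a) is close in spirit to the construction of radical elements of homotopy Lie algebras in \cite{AH87,Bri22}. The iteration of $\theta$ in part (b) is modelled on the proof that even Gottlieb groups vanish \cite{FH82b}. Our derivation $\theta$ is not closed, and the parity of the $\omega_{ik}$ makes up for this.

\subsection{Degenerating to a formal map}\label{sec-deg}

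\begin{prop}\label{degenerate}
Suppose that $\delta=0$. Then there are resolving lower gradings on $\Lambda V$ and on $A$, with $\fa$ homogeneous, and a cdga morphism $g\colon\Lambda V\to A$ preserving lower degrees, such that
\begin{equation}\label{close}
g^*=f^*\qquad\text{and}\qquad g(v)\equiv v \pmod{A^+\fa}\quad\text{for all }v\in V.
\end{equation}
\end{prop}

We stress that the original inclusion $\Lambda V\hto A$ need not respect these gradings.

\begin{proof}
\emph{Step 1: we arrange that $\eps$ preserves $\fa$.} As $\delta=0$, there is a linear map $\sigma\colon V\to A$ of degree $-1$ with $\eps(v)\equiv d\sigma(v)$ modulo $\fa$. Extend it to a derivation of $A$ with $\sigma(W)=0$. Since $dv\in\Lambda^{\geq2}V$, we have $\sigma(dv)\in\fa$. So the Euler derivation $\eps-(d\sigma+\sigma d)$ maps $V$ into $\fa$ and hence preserves $\fa$. We replace $\eps$ by it. This does not change the action on $H(Q(A))$. We also replace $\eps_B$, the lower grading of $\Lambda V$ and the choice of homogeneous generators $V$ by those belonging to the new $\eps$. The ideal $\fa$ stays the same.

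\emph{Step 2: the lower grading of $A$.} We have $\fa=V\oplus A^+\fa$ and $r(A^+\fa)\subseteq\Lambda^{\geq2}V$. Writing $\eps(v)=v'+a$ accordingly, we get $\eps_B(v)=v'+r(a)$. Thus the isomorphism
\begin{equation}\label{conormal}
Q(\Lambda V)\xrightarrow{\ \cong\ }\fa/A^+\fa
\end{equation}
intertwines $\eps_B$ and $\eps$. In particular, $V^n\subseteq Q^n(A)$ is $\eps$-stable, and by Lemma \ref{euler}(c) the eigenvalues on it are integers $\geq n$.

The differential $d_Q$ of $Q(A)$ has image in $V$. The filtration $\im d_Q\subseteq\ker d_Q\subseteq Q(A)$ has, in degree $n$, the following quotients: a subspace of $V^n$, the space $H^n(Q(A))$, and a space which $d_Q$ embeds in $V^{n+1}$. Hence $\eps$ is integral. Give $A$ the lower grading of Lemma \ref{euler}(b), and denote by $a_{(q)}$ the component of $a\in A$ in $A_q$. The ideals $\fa$ and $A^+\fa$ are homogeneous. By the equivariance of \eqref{conormal}, any morphism $g$ satisfying \eqref{close} has
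\begin{equation}\label{components}
g(v)_{(q)}\in A^+\fa\qquad\text{for } v\in V_p \text{ and } q\neq p.
\end{equation}

\emph{Step 3: there is a morphism $g$ satisfying \eqref{close} with $g(V_p)\subseteq A_{\leq p}$ for all $p$.} We start with the inclusion and correct it one degree at a time. Suppose that $g$ satisfies \eqref{close} and that $g(V_p^{<m})\subseteq A_{\leq p}$ for all $p$. Let $v\in V^m_p$ belong to a fixed homogeneous basis of $V$. Since $dv\in(\Lambda V^{<m})_{p-1}$, we have $dg(v)\in A_{\leq p-1}$. Therefore
\[
z_v=\sum_{q>p}g(v)_{(q)}
\]
is a cocycle. Its components have positive lower degree, so $z_v=da_v$ for some $a_v\in A$. By \eqref{components} we have $z_v\in A^+\fa$.

We remove the $z_v$ by a homotopy. Let $\mathcal C=\Lambda(V\oplus\bar V\oplus\hat V)$ be Sullivan's cylinder, with $d\bar v=\hat v$. Let $s$ be the derivation of degree $-1$ with $sv=\bar v$ and $s\bar v=s\hat v=0$. The derivation $\gamma=sd+ds$ satisfies
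\[
\gamma(\bar v)=\gamma(\hat v)=0,\qquad\gamma(v)=\hat v+s(dv),\qquad s(dv)\in s(V^{<|v|})\cdot\Lambda^+V^{<|v|}.
\]
It is locally nilpotent, and $\exp\gamma$ is an automorphism of $\mathcal C$ inducing the identity in cohomology. Define a cdga morphism $G\colon\mathcal C\to A$ extending $g$ by $G(\bar v)=-a_v$ for the basis elements $v$ of degree $m$, and $G(\bar v)=0$ for all others. Put $g'=G\circ\exp\gamma|_{\Lambda V}$. Then $g'^*=g^*$.

Let $I\subseteq\mathcal C$ be the ideal generated by $V\oplus\hat V$. The derivation $\gamma$ preserves $I$, $\mathcal C^+I$ and the ideal generated by $s(V^{<m})$. It follows that
\[
(\exp\gamma)(v)-v-\hat v
\]
lies in $\mathcal C^+I$ for every $v$, and in the ideal generated by $s(V^{<m})$ if $|v|\leq m$. Now $G(\hat V)\subseteq A^+\fa$, so $G(I)\subseteq\fa$ and $G(\mathcal C^+I)\subseteq A^+\fa$. Hence $g'$ satisfies \eqref{close}. Since $G$ kills $s(V^{<m})$, we also have $g'=g$ on $V^{<m}$ and $g'(v)=g(v)-z_v$ for the basis elements of degree $m$. This completes the inductive step. The morphisms so obtained stabilize in each degree, and their limit is as required.

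\emph{Step 4: passing to the top components.} With $g$ as in Step 3, the assignment $x\mapsto g(x)_{(p)}$ for $x\in(\Lambda V)_p$ is multiplicative, commutes with $d$ and preserves lower degrees. It agrees with $g$ on $(\Lambda V)_0$, which carries all the cohomology, so it induces $f^*$. By \eqref{components} it satisfies the congruence in \eqref{close}. This is the desired morphism.
\end{proof}

\begin{prop}\label{free}
Suppose that $\delta=0$. Then $F$ is rationally equivalent to the homotopy fiber of a formal map $E_\qq\to B_\qq$ inducing $f^*$, and $H\cong\Tor^R(S,\qq)$. If in addition $H^{\mathrm{odd}}=0$ or $R$ is finite dimensional, then the fibration is TNCZ and $F$ is formal.
\end{prop}

\begin{proof}
Take the gradings and the morphism $g$ from Proposition \ref{degenerate}. As $g$ commutes with the projections $\rho\colon\Lambda V\to R$ and $A\to S$, it models a formal map.

The quotient $\bar A$ inherits a lower grading. Choose homogeneous free generators of $\bar A$ and lift them to a homogeneous subspace $W'\subseteq A$. By \eqref{close}, the space $g(V)\oplus W'$ maps isomorphically to $Q(A)$, and $g(V)$ generates the ideal $\fa$. So $A=\Lambda g(V)\otimes\Lambda W'$. For $w\in W'$, the element $dw$ involves only generators from $W'$ of degree less than $|w|$, because $\bar A$ is minimal and $V=V^{\geq2}$. Thus $g$ is a relative Sullivan algebra, and its fiber is again $\bar A$. This proves the first assertion.

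Base change along $\rho$ gives a quasi-isomorphism
\[
A\to R\otimes_{\Lambda V}A=R\otimes\Lambda W'
\]
preserving lower degrees, where $\Lambda V$ acts on $A$ through $g$. With the lower degree as homological degree, the target is therefore a free resolution of the $R$-module $S$. Reducing modulo $R^+$ we obtain
\[
\Tor^R_p(S,\qq)\cong H_p(\bar A).
\]
As $H$ is finite dimensional, the minimal free resolution of $S$ has the form
\[
0\to R\otimes H_N(\bar A)\xrightarrow{\ \partial\ }\dots\to R\otimes H_0(\bar A)\to S\to0,\qquad H_N(\bar A)\neq0 .
\]
With the upper degrees inherited from $R$ and $\bar A$, the maps between its free modules have degree one.

Assume one of the two additional hypotheses and suppose that $N>0$. We argue as in the Auslander--Buchsbaum formula. The finitely many matrix entries of $\partial$ are homogeneous elements of $R^+$. If $H^{\mathrm{odd}}=0$, they have odd degree. So in either case they generate a nilpotent ideal, and some $c\neq0$ in $R$ annihilates all of them. Then $\partial$ kills $c\otimes H_N(\bar A)$, contradicting its injectivity.

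Hence $N=0$. The lower grading of $\bar A$ is resolving, and $F$ is formal. Finally, $A_0$ consists of cocycles and surjects onto $\bar A_0$, which surjects onto $H$. So the fibration is TNCZ.
\end{proof}

\begin{proof}[\textsc{Proof of Theorems \ref{thmC} and \ref{thmD}}]
In Theorem \ref{thmC} we have $\chi(F)=\dim H>0$. So in both theorems a transfer exists by Lemma \ref{transfer}, and $B$ is formal by Lemma \ref{base}. We have $\delta=0$, by Proposition \ref{obstruction}(b) in the case of Theorem \ref{thmC} and by Proposition \ref{obstruction}(a) in the case of Theorem \ref{thmD}. Proposition \ref{free} gives the remaining assertions.
\end{proof}

\subsection{Elliptic fibers}

\begin{prop}\label{elliptic}
Let $F\hto E\xrightarrow{f}B$ be a TNCZ fibration with elliptic fiber. Then $E$ is formal if and only if both $B$ and $F$ are formal. In this case $f$ is formal.
\end{prop}

\begin{proof}
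By the Leray--Hirsch theorem, $S$ is free over $R$ and $S/R^+S\cong H$ as algebras.

Suppose that $E$ is formal. Then $B$ is formal by Lemmas \ref{transfer} and \ref{base}. So the cdga morphism $f^*\colon(R,0)\to(S,0)$ is realized by a map $E_\qq\to B_\qq$. Let $F'$ be its homotopy fiber, which is simply-connected since $f^*$ is injective. As $S$ is free over $R$, the cdga $(S/R^+S,0)$ is a model of $F'$. Thus $F'$ is the formal space with cohomology $H$. By (F4), for all large $n$,
\[
\dim\pi_n(F')\otimes\qq=\dim\pi_n(E)\otimes\qq-\dim\pi_n(B)\otimes\qq .
\]
The right-hand side vanishes for large $n$, by the homotopy sequence of the original fibration. So $F'$ is elliptic. By (F2) the bigraded model of $H$ is generated in lower degrees $0$ and $1$. It admits no non-zero derivation decreasing the lower degree by two or more, and so $F$ is formal by (F1).

The converse is \cite[Proposition 3.2]{Lup98}. We include a version of the argument in order to obtain the formality of $f$; compare \cite[Section 3]{AK12}. Let $B$ and $F$ be formal. Choose a quasi-isomorphism $\rho\colon\Lambda V\to R$ inducing the identity, and put $A_R=R\otimes_{\Lambda V}A$. By (F2) we may assume that $\bar A$ is a bigraded model with $W=W_0\oplus W_1$. Lift a basis of $W_0$ to cocycles of $A_R$. This defines a morphism of $R$-algebras $\varphi\colon R\otimes\Lambda W_0\to A_R$ which is onto in cohomology. For a basis element $y$ of $W_1$, the class of $\varphi(\bar dy)$ lies in $R^+S$. So there is $q_y\in R^+\otimes\Lambda W_0$ such that $\varphi(\bar dy+q_y)$ is exact. Hence $\varphi$ extends to the cdga
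\[
K=(R\otimes\Lambda W,d_K),\qquad d_KW_0=0,\qquad d_Ky=\bar dy+q_y .
\]
Modulo $R^+$ it is a quasi-isomorphism, since the classes of $W_0$ generate $H$. Filtering by the degree in $R$ shows that $\varphi\colon K\to A_R$ is a quasi-isomorphism and that the lower grading of $K$ is resolving. We obtain quasi-isomorphisms of $\Lambda V$-algebras
\[
A\to A_R\leftarrow K\to H_0(K)\cong S .
\]
By \cite[Proposition 14.6]{FHT01} there is a morphism $A\to S$ which extends $f^*\rho$ and induces the identity in cohomology. Thus $E$ and $f$ are formal.
\end{proof}

\begin{proof}[\textsc{Proof of Theorem \ref{thmA} and Corollary \ref{corB}}]
By Proposition \ref{elliptic} it suffices to show that the fibration is TNCZ whenever $E$ is formal. If $H$ has no derivations of negative degree, this holds for every fibration. If $\chi(F)\neq0$, then $H^{\mathrm{odd}}=0$ by \cite{Hal77}, and Theorem \ref{thmC} applies. The corollary follows because $F_0$-spaces are formal.
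\end{proof}

\begin{proof}[\textsc{Proof of Corollary \ref{corE}}]
That (ii) implies (i) is the theorem of Amann and Kapovitch, which is contained in Theorem \ref{thmA}. Assume (i). Taking the base to be a point shows that $F$ is formal. Suppose that $D\neq0$ is a derivation of $H$ of degree $-k<0$. We construct a non-formal total space over a formal base.

\emph{Case 1: $D(H^+)\subseteq H^+$.} Let $B=\s^{k+1}\vee\s^{k+1}$ and let $0\neq\beta\in R^{k+1}$. The $R$-linear derivation $\beta D$ is a differential on $R\otimes H$. This cdga is semifree over $R$, and it models a fibration over $B_\qq$ with fiber $F_\qq$. The augmentation $R\otimes H\to R$ provides a section. The fibration is not TNCZ, since an element $h$ with $Dh\neq0$ does not extend to a cocycle. The homotopy Lie algebra of $B$ is free on two generators and has trivial center. By Theorem \ref{thmD} the total space is not formal.

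\emph{Case 2: $Dx=1$ for some $x\in H^k$.} Since $x$ is nilpotent, $k$ is odd, and so $k\geq3$. The derivation $D'=D-xD^2$ satisfies $D'x=1$ and $D'^2=0$. The identity $h=D'(xh)+xD'(h)$ gives $H=\Lambda(x)\otimes\ker D'$. Hence $F\simeq_\qq\s^k\times F''$ for some space $F''$. Let $a,b$ be the generators of $H^*(\s^2\times\s^{k-1})$, and let $X$ be the total space of the rational $\s^k$-fibration with model
\[
H^*(\s^2\times\s^{k-1})\otimes\Lambda(x),\qquad dx=ab .
\]
The Massey product $\langle a,a,b\rangle=\pm[ax]$ is non-zero. It has no indeterminacy, as $H^3(X)=H^k(X)=0$. So $X\times F''$ is a non-formal total space over a formal base.
\end{proof}

\section{Counterexamples}\label{sec3}

We now examine the limits of these results. The path fibration $\Omega\s^3\hto P\s^3\to\s^3$ shows that $H^*(F)$ has to be finite dimensional in Theorem \ref{thmC}. The converse of that theorem fails for non-elliptic fibers: Lupton constructed a TNCZ fibration over $\s^3$ with fiber $\s^2\vee\s^2\vee\s^2$ and non-formal total space \cite[Example 4.1]{AK12}.

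The first example shows that Theorem \ref{thmA} does not extend to all elliptic fibers, even if $f^*$ is injective and all three spaces are formal and elliptic.

\begin{ex}\label{ex1}
Consider the relative Sullivan algebra $\Lambda(u,y)\hto\Lambda(u,y,z,a,b)$ with $|u|=|z|=2$, $|a|=|b|=3$, $|y|=5$ and
\[
du=dz=0,\qquad dy=u^3,\qquad da=z^2+u^2,\qquad db=uz .
\]
It models a rational fibration $\s^2\times\s^3\hto E\to\CP^2$. The element $y-ua+zb$ is closed. So $E$ is rationally the product of $\s^5$ and the $F_0$-space with cohomology $\qq[u,z]/(z^2+u^2,uz)$. Thus $E$ is formal and $f^*$ is injective. Since $H^3(E)=0$, the fibration is not TNCZ.
\end{ex}

In Theorem \ref{thmC} the vanishing of the odd cohomology cannot be weakened to $\chi(F)\neq0$. The same example shows that Theorem \ref{thmD} needs the condition on central elements, which here fails for the Hopf class.

\begin{ex}\label{ex2}
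Let $Z=\s^2\vee\s^2$, let $c\colon Z\to\s^2$ collapse the second sphere, and let $\s^3$ act on $\s^2$ by rotations. The map
\[
\s^3\times Z\to\s^2,\qquad(q,z)\mapsto q\cdot c(z),
\]
is a fiber bundle with fiber $\s^3\cup_{\s^1}(\s^1\times\s^2)\simeq\s^2\vee\s^3\vee\s^3$. The first sphere in $\{1\}\times Z$ is a section. Glue the trivial bundle $\s^2\times\s^2\to\s^2$ to it by identifying this section with a constant one. We obtain a map $E\to\s^2$ with a section and with homotopy fiber
\[
F\simeq\s^2\vee\s^2\vee\s^3\vee\s^3,\qquad\chi(F)=1 .
\]
The space $E$ arises from a wedge of four spheres by attaching three cells along Whitehead products of the inclusions of these spheres. Its Quillen model has a purely quadratic differential, so $E$ is formal. But $b_3(E)=1<b_3(F)$, and the fibration is not TNCZ.
\end{ex}

For a fiber which is neither elliptic nor evenly graded, the formality of $E$ need not pass to $F$, even if there are no derivations of negative degree.

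\begin{ex}\label{ex3}
Let $P$ be the commutative algebra which is free over $\qq[u]/(u^2)$ with basis $1,a,p,w$, where $u,a,p,w$ have degree four,
\[
a^2=up,\qquad p^2=uw,
\]
and all other products of two of $a,p,w$ are zero. It is associative because all triple products of $a,p,w$ vanish. Let $Y$ be a formal space with finite dimensional cohomology and let $0\neq\eta\in H^7(Y)$. Let $E$ be the formal rational space with cohomology $S=H^*(Y)\otimes P$. Define $f_1\colon E\to\s^4_\qq$ by the morphism
\[
(\Lambda(u,y),\,dy=u^2)\to(S,0),\qquad u\mapsto u,\quad y\mapsto\eta ,
\]
and let $F$ be its homotopy fiber. Since $S$ is free over $H^*(\s^4)$, the Eilenberg--Moore spectral sequence shows that the fibration is TNCZ and that
\[
H^*(F)=S/uS=H^*(Y)\otimes H^*(\s^4\vee\s^4\vee\s^4).
\]
A model of $F$ is $S\otimes\Lambda(\xi,\zeta)$ with $d\xi=u$ and $d\zeta=\eta-u\xi$. In it $a^2=d(\xi p)$ and $ap=0$. So the Massey product $\langle a,a,p\rangle$ is represented, up to sign, by $\xi p^2=u\xi w$, which is cohomologous to $\eta w$. This class does not lie in the ideal of $H^*(F)$ generated by $a$ and $p$. Hence $F$ is not formal.

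Now take for $Y$ the space of \cite[Example 3.1]{AK12} with modified degrees:
\[
H^*(Y)=\bigl(\Lambda(\eta_1,\dots,\eta_4)\otimes\qq[t]\bigr)/(t^2+\eta_1\eta_2\eta_3\eta_4),\qquad|\eta_i|=7,\quad|t|=14 .
\]
A derivation $D$ of negative degree maps each $\eta_i$ to a scalar and $t$ into $\Lambda(\eta_1,\dots,\eta_4)$. The relation $2t\,Dt+D(\eta_1\eta_2\eta_3\eta_4)=0$ then forces $D=0$. The algebra $H^*(\s^4\vee\s^4\vee\s^4)$ has no such derivations either, and this property passes to tensor products. So $H^*(F)$ has no non-zero derivation of negative degree.
\end{ex}

Finally, the formality of $f$ cannot be added to the conclusions of Theorem \ref{thmC}.

\begin{ex}\label{ex4}
In Example \ref{ex3} take instead $Y=\s^5\times\s^2$, and let $\eta$ be its top class. Let $f_2\colon E\to\s^5_\qq$ represent the generator of $H^5(Y)$, and put
\[
f=(f_1,f_2)\colon E\to B=(\s^4\times\s^5)_\qq .
\]
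Again $S$ is free over $H^*(B)$. The fiber of $f$ therefore has the evenly graded cohomology $H^*(\s^2)\otimes H^*(\s^4\vee\s^4\vee\s^4)$, and $E$ is formal.

Suppose that $f$ were formal. Since $H^7(B)=0$, the map $f_1$ would then be modelled by the morphism $\Lambda(u,y)\to S$ with $u\mapsto u$ and $y\mapsto0$. This factors through $H^*(\s^4)$, over which $S$ is free. So $(S/uS,0)$ would be a model of the fiber of $f_1$, contradicting Example \ref{ex3}.
\end{ex}

Both alternatives in Theorem \ref{thmA} imply that $H^*(F)$ has no non-zero derivation of odd negative degree. We do not know whether, for an elliptic fiber, this weaker condition is already enough.

\end{document}
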